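\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Kp}{\mathcal K^\infty_+}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\sH}{\mathscr H}
\newcommand{\sE}{\mathscr E}
\newcommand{\sP}{\mathscr P}
\newcommand{\bC}{\mathbf C}
\newcommand{\bB}{\mathbf B}
\newcommand{\Cdot}{\,\cdot\,}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SO}{SO}

\title[Hard Lefschetz and Hodge--Riemann for valuations: a short proof]
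{A short proof of the hard Lefschetz theorem and the Hodge--Riemann relations for convex valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernig, Kotrbat\'y, and Wannerer proved that the algebra of smooth translation-invariant valuations satisfies the hard Lefschetz theorem and the Hodge--Riemann relations with respect to arbitrary smooth, positively curved convex bodies. We give a short proof of this result. The hard Lefschetz theorem is deduced from one $L^2$ inequality, obtained by integrating Timorin's linear Hodge--Riemann relations over the sphere. A linear ordinary differential equation then shows that all Hodge--Riemann forms of a given degree are isometric, and for euclidean balls the form is identified with a Dirichlet integral. No earlier special case of the theorem is assumed.
\end{abstract}

\maketitle

\section{Introduction}

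\subsection{Geometric inequalities}

Minkowski's theory of mixed volumes turned the isoperimetric problem into a question about the signature of a quadratic form. If $V$ denotes the mixed volume of convex bodies in $\RR^n$, then the Alexandrov--Fenchel inequality says that the bilinear form $V(\Cdot,\Cdot,C_1,\dots,C_{n-2})$ has at most one positive direction. McMullen \cite{McMullen} found analogs of this statement in higher degrees for strongly isomorphic simple polytopes, and van Handel \cite{vanHandel} showed that they fail for general convex bodies. Bernig, Kotrbat\'y, and Wannerer established them for the class $\Kp$ of convex bodies in $\RR^n$ whose boundary is smooth and has positive Gauss curvature. Below, $[j]$ indicates an argument that is repeated $j$ times.

\begin{MainTheorem}[\cite{BKW}]\label{thm:MV}
Let $0\le k\le\frac n2$, $x_1,\dots,x_N\in\RR$, and $A^i_j,C_l\in\Kp$. If $k\geq1$, assume that
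\[
\sum_i x_iV(A^i_1,\dots,A^i_k,C_0,\dots,C_{n-2k},\Cdot[k-1])=0 .
\]
Then
\[
(-1)^k\sum_{i,j}x_ix_jV(A^i_1,\dots,A^i_k,A^j_1,\dots,A^j_k,C_1,\dots,C_{n-2k})\ge0,
\]
and the inequality is strict unless $\sum_ix_iV(A^i_1,\dots,A^i_k,\Cdot[n-k])=0$, in which case it is an equality.
\end{MainTheorem}

\subsection{Hodge theory for smooth valuations}

Theorem \ref{thm:MV} expresses a property of Alesker's space $\Val^\infty=\bigoplus_{k=0}^n\Val^\infty_k$ of smooth, translation-invariant, complex-valued valuations \cite{Alesker:Product}, which is graded by the degree of homogeneity. This space is an algebra under the convolution $*$ of Bernig and Fu \cite{BernigFu}. A body $C\in\Kp$ acts on it by
\[
(L_C\phi)(K)=\frac{d}{dt}\Big|_{t=0}\phi(K+tC),
\]
and for a tuple $\bC$ of bodies, $L_\bC$ is the composition of the corresponding operators. The purpose of this article is to give a simple proof of the main result of \cite{BKW}.

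\begin{MainTheorem}[\cite{BKW}]\label{thm:main}
Let $0\le k\le\frac n2$ and $C_0,\dots,C_{n-2k}\in\Kp$. Write $\bC=(C_1,\dots,C_{n-2k})$ and $\bC_0=(C_0,\dots,C_{n-2k})$.
\begin{enumerate}
\item[(a)] \emph{Hard Lefschetz theorem.} $L_\bC\colon\Val^\infty_{n-k}\to\Val^\infty_k$ is an isomorphism of Fr\'echet spaces.
\item[(b)] \emph{Hodge--Riemann relations.} If $\phi\in\Val^\infty_{n-k}$ is non-zero and $L_{\bC_0}\phi=0$, then
\[
q_\bC(\phi):=(-1)^k\,\overline\phi*L_\bC\phi>0 .
\]
\end{enumerate}
\end{MainTheorem}

Theorem \ref{thm:main} was conjectured by Kotrbat\'y \cite{Kotrbaty}. For euclidean balls, part (a) is due to Alesker \cite{Alesker:HL} in the even case and to Bernig and Br\"ocker \cite{BernigBroecker} in general, and part (b) is due to Kotrbat\'y \cite{Kotrbaty} in the even case and to Kotrbat\'y and Wannerer \cite{KW:Harmonic} in general. The case $k=1$ was settled for all reference bodies in \cite{KW:Mixed}. A non-Archimedean counterpart has recently appeared in \cite{Alesker:NA}; there the problem reduces to finite-dimensional spaces.

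To our knowledge, the only proof of the full statement is the one in \cite{BKW}. It describes valuations by means of the normal cycle and the Rumin differential. For (a) it constructs an elliptic system of second order adapted to $\bC$. For (b) it uses two Hilbert space completions, realizes $q_\bC$ by an unbounded self-adjoint operator, and deforms the bodies into balls with the help of the Kato--Rellich theorem. The case of balls rests on the decomposition of $\Val^\infty$ under $\SO(n)$ \cite{ABS}, on the highest weight vectors and their pairings computed in \cite{KW:Harmonic}, and on a further computation of their norms.

\subsection{Our methods}

We use none of the tools just listed, apart from one of the two completions and the deformation into balls. To a real valuation $\phi\in\Val^\infty_{n-k}$ we attach a sum $\tau_\phi$ of products of $k$ Hessians of support functions, and we let $\sH^k$ be the completion with respect to the $L^2$ norm of $\tau_\phi$ on the unit sphere. All Lefschetz maps and the form $q_\bC$ are bounded on these spaces. Let $\bB$ and $\bB_0$ be the tuples of unit balls that have the same lengths as $\bC$ and $\bC_0$.

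\begin{MainTheorem}\label{thm:H}
Let $1\le k\le\frac n2$.
\begin{enumerate}
\item[(a)] $L_\bC\colon\sH^k\to\sH^{n-k}$ is an isomorphism.
\item[(b)] There is a bounded automorphism $U$ of $\sH^k$ that maps $\ker L_{\bB_0}$ onto $\ker L_{\bC_0}$ and satisfies $q_\bC(Ux)=q_\bB(x)$ for $x\in\ker L_{\bB_0}$.
\item[(c)] $q_\bB$ is positive definite on $\ker L_{\bB_0}\subset\sH^k$.
\end{enumerate}
\end{MainTheorem}

For (a), we integrate Timorin's pointwise Hodge--Riemann relations \cite{Timorin} and get $\|x\|\le c\|L_\bC x\|$. Surjectivity follows by counting dimensions for balls and by the method of continuity in general. Solutions with smooth data are smooth because one can rotate the reference bodies. The operator $U$ in (b) is the flow of an explicit linear differential equation. For (c), we use the trace of $\tau_\phi$ as the potential of a new valuation, on which $q_\bB$ is a Dirichlet integral.

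Several of these ideas have predecessors. The space $\sH^k$ is the real part of the space $\mathscr F_{n-k}$ of \cite{BKW}. The inequality $\|x\|\le c\|L_\bC x\|$ appears there as a consequence of elliptic estimates, and our direct proof is a quantitative version of the proof of injectivity in \cite{BKW}. Timorin's theorem was turned into an $L^2$ estimate on K\"ahler manifolds by Dinh and Nguy\^en \cite{DinhNguyen}. Deforming bodies into balls goes back to Hilbert and Alexandrov, and trivializing a deformation by a flow is Moser's trick \cite{Moser}. Our forms are superforms in the sense of Lagerberg \cite{Lagerberg}. That convolution is a wedge product is due to Bernig and Fu \cite{BernigFu} and, in the language of superforms, to Berndtsson \cite{Berndtsson}. The proof of (c) is an instance of the Bochner method, which Shenfeld and van Handel \cite{SvH} applied, with a different identity, to the case $k=1$.

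Besides textbook material, we quote only Timorin's theorem, which is a statement of finite-dimensional linear algebra, and the description of the algebra $\Val^\infty$ by mixed volumes. Both are also taken as known in \cite{BKW}.

\subsection{Organization of the article}

Section \ref{s:background} lists the background. In Section \ref{s:forms} we construct $\tau_\phi$ and $\sH^k$. The hard Lefschetz theorem is proved in Section \ref{s:HL} and the Hodge--Riemann relations in Section \ref{s:HR}. Section \ref{s:spectral} is not needed for the theorems above. It shows that the refinements given in \cite{BKW} also follow, and it allows reference bodies with $C^2$ support functions.

\section{Background and notation}\label{s:background}

We assume $n\ge2$, the case $n=1$ being trivial. We write $B$ for the unit ball and $S$ for the unit sphere of $\RR^n$. Functions on $S$ are integrated with respect to the spherical Lebesgue measure.

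\subsection{Smooth valuations and their convolution}

The following two facts are all that we need from valuation theory.
\begin{enumerate}
\item[(V1)] $\Val^\infty_{n-k}$ is a Fr\'echet space. It consists of the finite linear combinations of the functions $V(A_1,\dots,A_k,\Cdot[n-k])$ with $A_i\in\Kp$. This description was derived from Alesker's work \cite{Alesker:Product} by Knoerr \cite{Knoerr} and independently by van Handel. It is one of the equivalent definitions of smoothness in \cite{BKW}.
\item[(V2)] The convolution is a continuous, commutative, and associative product with unit $\vol$ \cite{BernigFu}. If $\ell_A=nV(A,\Cdot[n-1])$, then $L_A\phi=\ell_A*\phi$ and
\begin{equation}\label{eq:conv}
\ell_{A_1}*\dots*\ell_{A_k}=\frac{n!}{(n-k)!}V(A_1,\dots,A_k,\Cdot[n-k]).
\end{equation}
\end{enumerate}

Let $\cA^k$ be the space of real-valued elements of $\Val^\infty_{n-k}$, so that $\cA^0=\RR\vol$ and $\cA^n=\RR$. Since $q_\bC(\phi_1+\sqrt{-1}\phi_2)=q_\bC(\phi_1)+q_\bC(\phi_2)$ for real $\phi_1,\phi_2$, it suffices to prove Theorem \ref{thm:main} for real valuations. From now on we write the convolution as an ordinary product. By \eqref{eq:conv}, we have $\phi\cdot\ell_K^{n-k}=(n-k)!\,\phi(K)$ for $\phi\in\cA^k$ and $K\in\Kp$. As $\Kp$ is dense in the space of convex bodies, the pairing $\cA^k\times\cA^{n-k}\to\RR$ is non-degenerate.

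Let $\cD$ be the space of smooth real functions on $\RR^n\setminus\{0\}$ that are positively homogeneous of degree one. We identify it with $C^\infty(S)$. Adding a large multiple of $h_B$ shows that each $f\in\cD$ is a difference $h_A-h_{A'}$ of support functions of bodies in $\Kp$. The valuation $\ell_f=\ell_A-\ell_{A'}$ depends only on $f$, and does so linearly. By (V1), the products $\ell_{f_1}\cdots\ell_{f_k}$ span $\cA^k$.

\subsection{Facts from analysis on the sphere}

Let $E\to S$ be a real $\SO(n)$-homogeneous vector bundle of finite rank with an invariant metric.
\begin{enumerate}
\item[(S1)] For $p\geq1$ there is an $L^2$-bounded linear operator $J$ from $p$-forms to $(p-1)$-forms on $S$ that preserves smoothness and satisfies $dJ\theta=\theta$ for every smooth exact form $\theta$. One takes for $J$ the Green operator of the round sphere followed by $d^*$, see \cite[Chapter 6]{Warner}.
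\item[(S2)] A closed invariant subspace of $L^2(E)$ is the Hilbert sum of its isotypic components. These are finite-dimensional and consist of smooth sections. This is the Peter--Weyl theorem combined with Frobenius reciprocity, see \cite[Chapter III]{BtD}.
\item[(S3)] A section $x\in L^2(E)$ is smooth if and only if the map $\SO(n)\to L^2(E)$, $g\mapsto gx$, is smooth. This follows from the Sobolev embedding theorem, because infinitesimal rotations span all tangent spaces of $S$.
\end{enumerate}

\section{Differential forms on the sphere}\label{s:forms}

In this section we represent valuations by forms, starting from the classical integral formula for mixed volumes, and we introduce the Hilbert spaces in which the proof takes place.

\subsection{Linear algebra}

Let $W$ be a euclidean space with orthonormal basis $e_1,\dots,e_m$. We work in the exterior algebra $\bigwedge(W\oplus W)$ with its standard inner product $\langle\Cdot,\Cdot\rangle$. We omit wedge signs and write $w,w'$ for the two copies of $w\in W$. A symmetric matrix $(a_{ij})$ is identified with $\sum a_{ij}e_ie_j'$. These elements generate a commutative algebra $\bigoplus_{j=0}^m\cR^j(W)$, in which they have degree one. Put $\beta=\sum e_ie_i'$ and identify $\cR^m(W)$ with $\RR$ by $\beta^m/m!=1$. The product of $m$ symmetric matrices is then $m!$ times their mixed discriminant.

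Let $\Lambda$ be the adjoint of multiplication by $\beta$, and let $\star$ be the Hodge star for the volume element $\beta^m/m!$. By the spectral theorem, $\cR^j(W)$ is spanned by the products $w_1w_1'\cdots w_jw_j'$. Such a product depends only on $w_1\wedge\dots\wedge w_j$, so the $w_i$ may be taken orthonormal. Evaluating on these products, we see that $\Lambda\cR^j\subset\cR^{j-1}$ and $\star\cR^j=\cR^{m-j}$. In particular, the multiplication $\cR^j\times\cR^{m-j}\to\RR$ is a perfect pairing.

The substitution $e_i\mapsto dz_i$, $e_i'\mapsto\sqrt{-1}\,d\bar z_i$ embeds $\cR^j$ into the real $(j,j)$-forms on $\CC^m$. It sends positive definite matrices to K\"ahler forms. We can therefore use two standard facts of hermitian linear algebra, the Lefschetz decomposition and Weil's formula for $\star$ \cite[\S1.2]{Huybrechts}. For $2\le 2k\le m+1$, $\tau\in\cR^k$, and $\omega\in\cR^{k-1}$, they give
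\begin{gather}
\beta^{m-2k+s}\tau=0\iff\Lambda^s\tau=0\qquad(s=1,2),\label{eq:sl2}\\
\beta^{m-2k+1}\omega=(-1)^{k-1}(m-2k+1)!\,\star(\beta\omega)\qquad\text{if }\Lambda\omega=0.\label{eq:weil}
\end{gather}
Under the same substitution, the mixed Hodge--Riemann relations for constant $(k,k)$-forms contain the following statement.

\begin{theorem}[Timorin \cite{Timorin}]\label{thm:timorin}
Let $2k\le m$ and let $a_0,\dots,a_{m-2k}\in\cR^1(W)$ be positive definite. If $\tau\in\cR^k(W)$ is non-zero and $\tau a_0a_1\cdots a_{m-2k}=0$, then $(-1)^k\tau^2a_1\cdots a_{m-2k}>0$.
\end{theorem}

\subsection{Smooth valuations and Hessians}

By a form we mean a function of $u\in\RR^n\setminus\{0\}$ with values in $\bigwedge(\RR^n\oplus\RR^n)$. We denote the generators $e_i,e_i'$ by $du_i,dv_i$ and consider the anticommuting differentials
\[
d=\sum_i du_i\,\partial_i,\qquad d'=\sum_i dv_i\,\partial_i,
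\]
where $\partial_i=\partial/\partial u_i$ acts on the coefficients. For $f\in\cD$ put
\[
\Omega_f=dd'f=\sum_{i,j}\partial_i\partial_jf\,du_i\,dv_j .
\]
This form is closed under $d$ and $d'$, and its coefficients are homogeneous of degree $-1$. The Hessian of $f$ at $u$ annihilates $u$, so that $\Omega_f(u)\in\cR^1(u^\perp)$. For $A\in\Kp$, the form $\Omega_A=\Omega_{h_A}$ is positive definite on $u^\perp$. For $u\in S$, $\Omega_B(u)$ is the element $\beta$ of $\cR^1(u^\perp)$.

The spaces $\cR^j(u^\perp)$ make up a homogeneous vector bundle $\cR^j$ over $S$. Let $\Gamma^j$ be its space of smooth sections. Elements of $\Gamma^{n-1}$ are functions, and the formula for the mixed volume in terms of mixed discriminants \cite[\S\S2.5, 5.3]{Schneider} reads
\begin{equation}\label{eq:MV}
\ell_{f_1}\cdots\ell_{f_n}=\int_Sf_1\,\Omega_{f_2}\cdots\Omega_{f_n}.
\end{equation}

\begin{lemma}\label{lem:forms}
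\leavevmode
\begin{enumerate}
\item[(a)] For $0\le k\le n-1$, the rule $\ell_{f_1}\cdots\ell_{f_k}\mapsto\Omega_{f_1}\cdots\Omega_{f_k}$ defines an injective linear map $\cA^k\to\Gamma^k$, $\phi\mapsto\tau_\phi$.
\item[(b)] For $1\le k\le n-1$ and $\omega\in\Gamma^{k-1}$ there is a unique $[\omega]\in\cA^k$ such that
\begin{equation}\label{eq:potential}
[\omega]\cdot\psi=\int_S\omega\,\tau_\psi,\qquad\psi\in\cA^{n-k}.
\end{equation}
If the coefficients of $\omega$ are extended homogeneously of degree $2-k$, then $\tau_{[\omega]}=dd'\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q$ is a symmetric matrix and $Qu=0$ for some $u\in S$, then the Hessian at $u$ of the function $y\mapsto\langle Qy,y\rangle/(2|y|)$ is $Q$. Letting $Q$ run through a basis of all symmetric matrices, we obtain finitely many forms $\Omega_f$ that span every fiber of $\cR^1$ (compare \cite{Knoerr}). Their $j$-fold products span every fiber of $\cR^j$, and hence generate $\Gamma^j$ over $C^\infty(S)$.

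(a) Let $\phi$ be a linear combination of products $\ell_{f_1}\cdots\ell_{f_k}$, and let $\tau$ be the corresponding combination of forms. By \eqref{eq:MV},
\[
\phi\cdot\ell_{g_1}\cdots\ell_{g_{n-k}}=\int_Sg_1\,\Omega_{g_2}\cdots\Omega_{g_{n-k}}\,\tau .
\]
The left-hand side vanishes for all $g_i\in\cD$ exactly when $\phi=0$. The right-hand side does so exactly when $\tau=0$, because the pairing of $\cR^{n-k-1}$ with $\cR^k$ is perfect.

(b) Write $\omega$ on $S$ as a finite sum $\sum f_1\Omega_{f_2}\cdots\Omega_{f_k}$. Then $[\omega]=\sum\ell_{f_1}\cdots\ell_{f_k}$ satisfies \eqref{eq:potential}, and it is unique since the pairing is non-degenerate. The expression for $\omega$ is homogeneous of degree $2-k$, and applying $dd'$ to it gives $\tau_{[\omega]}$.
\end{proof}

\subsection{A Hilbert space completion}

For $k\le n-1$ we identify $\phi\in\cA^k$ with $\tau_\phi$ and let $\sH^k$ be the closure of $\cA^k$ in $L^2(\cR^k)$. We put $\sH^n=\RR$ and denote all these norms by $\|\Cdot\|$. Multiplication by $\ell_f$ is the map $\tau\mapsto\Omega_f\tau$ if $k<n-1$, and $\tau\mapsto\int_Sf\tau$ if $k=n-1$. It therefore extends to an operator $\sH^k\to\sH^{k+1}$ with
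\begin{equation}\label{eq:bounded}
\|\ell_fx\|\le c\,\|f\|_{C^2(S)}\|x\|.
\end{equation}

\begin{proposition}\label{prop:H}
The product $\cA^k\times\cA^{n-k}\to\RR$ extends to a bounded, non-degenerate pairing $(x,y)\mapsto x\cdot y$ of $\sH^k$ with $\sH^{n-k}$. Every smooth element of $\sH^k$ belongs to $\cA^k$.
\end{proposition}

\begin{proof}
We may assume $1\le k\le n-1$. Consider expressions $\eta=\sum_{|I|=j}\eta_I\,dv_I$ in which the $\eta_I$ are ordinary $i$-forms on $S$. We say that $\eta$ has bidegree $(i,j)$, and we let $d$ and the operator $J$ of (S1) act on each $\eta_I$. Put $\nu=\sum u_i\,dv_i$. At $u\in S$, the elements of bidegree $(n-1,n)$ form the line $\nu\,\cR^{n-1}(u^\perp)$. Hence for $\eta$ of bidegree $(k-1,k)$ there is a unique section $p(\eta)$ of $\cR^{k-1}$ with
\[
\eta\,\sigma=\nu\,p(\eta)\,\sigma\qquad\text{for all }\sigma\in\Gamma^{n-k},
\]
and $p$ is a smooth bundle map. Let $\psi\in\cA^{n-k}$. Up to a fixed sign, $\int_Sp(\eta)\tau_\psi$ is the integral of the $(n-1)$-form that multiplies $dv_1\cdots dv_n$ in $\eta\,\tau_\psi$. Since $\tau_\psi$ is $d$-exact, Stokes' theorem shows that for smooth $\eta$ this integral depends only on $d\eta$.

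Given $\phi=\sum\ell_{f_1}\cdots\ell_{f_k}$, take $\eta=\sum d'f_1\,\Omega_{f_2}\cdots\Omega_{f_k}$, so that $d\eta=\tau_\phi=dJ\tau_\phi$. By Euler's identity, $d'f_1-f_1\nu$ lies in the second copy of $u^\perp$, and so its product with $\cR^{n-1}(u^\perp)$ vanishes. Thus $p(\eta)=\sum f_1\Omega_{f_2}\cdots\Omega_{f_k}$, and \eqref{eq:MV} gives
\begin{equation}\label{eq:pairing}
\phi\cdot\psi=\int_Sp(\eta)\,\tau_\psi=\int_Sp(J\tau_\phi)\,\tau_\psi .
\end{equation}
As $J$ is bounded, so is the pairing.

By continuity, \eqref{eq:potential} yields $x\cdot[\sigma]=\int_Sx\sigma$ for $x\in\sH^k$ and $\sigma\in\Gamma^{n-k-1}$. This proves non-degeneracy. Finally, if $x\in\sH^k$ is smooth, then so is $p(Jx)$. By \eqref{eq:potential} and \eqref{eq:pairing}, the difference $x-[p(Jx)]$ pairs to zero with $\cA^{n-k}$. Hence $x=[p(Jx)]\in\cA^k$.
\end{proof}

By continuity, the operators $\ell_f$ commute and are symmetric with respect to the pairing, and $q_\bC(x)=(-1)^kx\cdot L_\bC x$ is a bounded quadratic form on $\sH^k$.

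The maps $\phi\mapsto\tau_\phi$ and $\omega\mapsto[\omega]$ commute with rotations, and the pairing is rotation invariant. By (S2) and Proposition \ref{prop:H}, the isotypic components $\sH^k_\lambda$ of $\sH^k$ are finite-dimensional subspaces of $\cA^k$. Real representations of a compact group are self-dual. Schur's lemma and the non-degeneracy of the pairing therefore give
\begin{equation}\label{eq:isotypic}
\sH^k_\lambda\cdot\sH^{n-k}_\mu=0\quad\text{for }\lambda\ne\mu,\qquad\dim\sH^k_\lambda=\dim\sH^{n-k}_\lambda .
\end{equation}
We will not need to know which representations occur.

\section{The hard Lefschetz theorem}\label{s:HL}

For $k=0$, the Lefschetz map sends $\vol$ to $n!\,V(C_1,\dots,C_n)>0$, and for $2k=n$ it is the identity. In both cases it is an isomorphism, on smooth valuations and on their completions. In this section we therefore assume $0<k<\frac n2$.

\subsection{The basic estimate}

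\begin{proposition}\label{prop:estimate}
There is a constant $c$, depending on $\bC$, such that $\|x\|\le c\|L_\bC x\|$ for all $x\in\sH^k$.
\end{proposition}

\begin{proof}
Translate $C_1$ so that $h_{C_1}>0$ on $S$. For $\tau\in\cR^k(u^\perp)$ put
\[
F(\tau)=(-1)^kh_{C_1}\tau^2\,\Omega_{C_2}\cdots\Omega_{C_{n-2k}},\qquad
G(\tau)=|\tau\,\Omega_{C_1}\cdots\Omega_{C_{n-2k}}|^2 .
\]
By Theorem \ref{thm:timorin} with $W=u^\perp$, we have $F(\tau)>0$ whenever $\tau\neq0$ and $G(\tau)=0$. The open sets $\{F+bG>0\}$, $b>0$, thus form an increasing cover of the compact unit sphere bundle of $\cR^k$. Hence there are $b,\varepsilon>0$ such that $\varepsilon|\tau|^2\le F(\tau)+bG(\tau)$ for all $u$ and $\tau$. Take $\tau=\tau_\phi$ with $\phi\in\cA^k$ and integrate over $S$. By \eqref{eq:MV},
\[
\varepsilon\|\phi\|^2\le(-1)^k\phi\cdot L_\bC\phi+b\|L_\bC\phi\|^2 .
\]
The pairing and $L_\bC$ are bounded, so the right-hand side is at most a constant times $\|\phi\|\,\|L_\bC\phi\|$. This proves the claim on the dense subspace $\cA^k$.
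\end{proof}

\subsection{Proof of the hard Lefschetz theorem}

\begin{proof}[Proof of Theorem \ref{thm:H}(a)]
By Proposition \ref{prop:estimate}, $L_\bB$ is injective and has closed range. It commutes with rotations, so by \eqref{eq:isotypic} it maps each $\sH^k_\lambda$ onto $\sH^{n-k}_\lambda$. Hence $L_\bB$ is an isomorphism.

Let $L_t$, $0\le t\le1$, be the Lefschetz map of the bodies $C_i(t)=(1-t)B+tC_i\in\Kp$. It is a polynomial in $t$ whose coefficients are bounded operators. The function $t\mapsto\inf_{\|x\|=1}\|L_tx\|$ is continuous, and it is positive by Proposition \ref{prop:estimate}. Let $\gamma>0$ be its minimum. If $L_s$ is invertible, then $\|L_s^{-1}\|\le1/\gamma$, and the Neumann series shows that $L_t$ is invertible whenever $\|L_t-L_s\|<\gamma$. Finitely many such steps lead from $L_0=L_\bB$ to $L_1=L_\bC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
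Let $\psi\in\cA^{n-k}$ and $x=L_\bC^{-1}\psi\in\sH^k$. For $g\in\SO(n)$ we have
\[
gx=(L_{g\bC})^{-1}g\psi .
\]
The maps $g\mapsto h_{gC_i}\in C^2(S)$ are smooth. By \eqref{eq:bounded}, $g\mapsto L_{g\bC}$ is smooth in the operator norm, and hence so is $g\mapsto(L_{g\bC})^{-1}$. Since $g\mapsto g\psi$ is smooth, $g\mapsto gx$ is smooth as well. By (S3) and Proposition \ref{prop:H}, $x\in\cA^k$. Thus $L_\bC\colon\Val^\infty_{n-k}\to\Val^\infty_k$ is a continuous bijection of Fr\'echet spaces, and its inverse is continuous by the open mapping theorem.
\end{proof}

\section{Hodge--Riemann relations}\label{s:HR}

For $k=0$, the Hodge--Riemann relations say that $V(C_1,\dots,C_n)>0$. We assume $1\le k\le\frac n2$ from now on. We first transport the problem to euclidean balls and then solve it there.

\subsection{Reduction to euclidean balls}

\begin{proof}[Proof of Theorem \ref{thm:H}(b)]
Let $\ell_i=(1-t)\ell_B+t\ell_{C_i}$ for $0\le i\le n-2k$ and $0\le t\le1$. Suppressing $t$ from the notation, consider
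\[
L=\ell_1\cdots\ell_{n-2k}\colon\sH^k\to\sH^{n-k},\qquad
N=\ell_0L\colon\sH^k\to\sH^{n-k+1},
\]
and $M=N\ell_0\colon\sH^{k-1}\to\sH^{n-k+1}$. By Section \ref{s:HL}, applied in degrees $k$ and $k-1$, the operators $L$ and $M$ are invertible. With a dot denoting $d/dt$, consider the equation
\begin{equation}\label{eq:flow}
\dot x=y-\ell_0z,\qquad\text{where}\quad y=-\tfrac12L^{-1}\dot Lx,\quad z=M^{-1}(\dot Nx+Ny).
\end{equation}
This is a linear differential equation in $\sH^k$ whose coefficient is a norm-continuous family of bounded operators. Its solutions exist on $[0,1]$, and $U\colon x(0)\mapsto x(1)$ is a bounded automorphism. Along a solution,
\begin{align*}
\frac d{dt}(Nx)&=\dot Nx+Ny-Mz=0,\\
\frac d{dt}(x\cdot Lx)&=x\cdot\dot Lx+2\,x\cdot Ly-2\,z\cdot Nx=-2\,z\cdot Nx .
\end{align*}
By the first identity, $Nx$ vanishes at $t=0$ if and only if it vanishes at $t=1$. In that case it vanishes for all $t$, and $x\cdot Lx$ is constant by the second identity.
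\end{proof}

\subsection{The case of euclidean balls}

Let $\iota_i$ and $\iota_i'$ be the contractions adjoint to multiplication by $du_i$ and $dv_i$. On forms on $\RR^n\setminus\{0\}$ we have the operators
\[
\Lambda=\sum_i\iota_i'\iota_i,\qquad\delta=\sum_i\iota_i\partial_i,\qquad\delta'=\sum_i\iota_i'\partial_i,\qquad\Delta=\sum_i\partial_i^2 .
\]
The first one does not depend on the choice of an orthonormal basis, so it restricts to the operator $\Lambda$ of each subspace $u^\perp$. It commutes with the other three. The anticommutation rules for products and contractions give
\begin{equation}\label{eq:commutators}
\Lambda d-d\Lambda=\delta',\qquad\Lambda d'-d'\Lambda=-\delta,\qquad\delta'd'+d'\delta'=\Delta .
\end{equation}
We write $\nabla\omega$ for the spherical gradient, applied to each coefficient of $\omega$ in the constant basis $du_I\,dv_{I'}$.

\begin{lemma}\label{lem:dirichlet}
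Let $\omega\in\Gamma^{k-1}$ be extended homogeneously of degree $2-k$, and suppose that $\Lambda\omega=\delta\omega=\delta'\omega=0$. Then $\Lambda\tau_{[\omega]}=\Delta\omega$ and
\begin{equation}\label{eq:dirichlet}
q_\bB([\omega])=(n-2k)!\int_S\Big(|\nabla\omega|^2+(k-2)(n-k)|\omega|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau=\tau_{[\omega]}=dd'\omega$. By \eqref{eq:commutators} we have $\Lambda d'\omega=0$, and hence $\Lambda\tau=\delta'd'\omega=\Delta\omega$. Using \eqref{eq:potential}, and then \eqref{eq:weil} with $m=n-1$, we find
\[
q_\bB([\omega])=(-1)^k\int_S\omega\,\tau\,\Omega_B^{n-2k}
=-(n-2k)!\int_S\langle\tau,\Omega_B\,\omega\rangle
=-(n-2k)!\int_S\langle\Delta\omega,\omega\rangle .
\]
A function $f$ that is homogeneous of degree $a$ satisfies $\Delta f=\Delta_Sf+a(a+n-2)f$ on $S$, where $\Delta_S$ is the spherical Laplacian. Apply this with $a=2-k$ to the coefficients of $\omega$ and integrate by parts.
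\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}(c)]
The closed invariant subspace $\sP=\ker L_{\bB_0}\subset\sH^k$ is the Hilbert sum of its finite-dimensional isotypic components $\sP_\lambda\subset\cA^k$. By \eqref{eq:isotypic}, these are mutually orthogonal for the bounded form $q_\bB$. It is thus enough to show that $q_\bB$ is positive definite on each $\sP_\lambda$.

Let $k=1$. An element of $\sP_\lambda$ has the form $\ell_f=[f]$ with $\int_Sf=0$. The hypotheses of Lemma \ref{lem:dirichlet} hold trivially, so
\[
q_\bB(\ell_f)=(n-2)!\int_S\big(|\nabla f|^2-(n-1)f^2\big).
\]
By the Poincar\'e inequality on the sphere, this is positive unless $f$ is linear, and in that case $\ell_f=0$.

Let $k\ge2$. Then $n-k+1\le n-1$, so by Lemma \ref{lem:forms}(a) and \eqref{eq:sl2}, a valuation $\phi\in\cA^k$ lies in $\sP$ if and only if $\Lambda^2\tau_\phi=0$. Given $\phi\in\sP_\lambda$, regard $\tau=\tau_\phi$ as a form on $\RR^n\setminus\{0\}$, homogeneous of degree $-k$, and put
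\[
\omega=|u|^2\Lambda\tau,\qquad T\phi=[\omega].
\]
We check the hypotheses of Lemma \ref{lem:dirichlet}. Clearly $\omega$ is homogeneous of degree $2-k$, and $\Lambda\omega=0$. Since $d\tau=0$, \eqref{eq:commutators} gives
\[
0=\Lambda^2d\tau=d\Lambda^2\tau+2\delta'\Lambda\tau=2\delta'\Lambda\tau .
\]
In the same way, $d'\tau=0$ gives $\delta\Lambda\tau=0$. (For $k=2$, this is the usual derivation of the contracted Bianchi identity.) The factor $|u|^2$ does not affect these two equations, because $\sum u_i\iota_i$ and $\sum u_i\iota_i'$ annihilate $\cR^{k-1}(u^\perp)$. So the lemma applies.

It shows first that $\Lambda^2\tau_{T\phi}=\Delta\Lambda\omega=0$, that is, $T\phi\in\sP$. Since $T$ is linear and commutes with rotations, it maps $\sP_\lambda$ to itself. Second, \eqref{eq:dirichlet} shows that $q_\bB(T\phi)\ge0$. If equality holds, then $\omega$ is constant on $S$. It is then annihilated by $\sum u_i\iota_i$ for every $u\in S$, and so $\omega=0$ as $k\geq2$. By \eqref{eq:sl2}, this means $L_\bB\phi=0$, whence $\phi=0$.

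We have shown that $q_\bB(T\phi)>0$ for all non-zero $\phi\in\sP_\lambda$. In particular, $T$ is injective on the finite-dimensional space $\sP_\lambda$. It is therefore surjective, and $q_\bB$ is positive definite on $\sP_\lambda$.
\end{proof}

\subsection{Proof of the Hodge--Riemann relations}

\begin{proof}[Proof of Theorems \ref{thm:main}(b) and \ref{thm:MV}]
If $\phi\in\cA^k$ is non-zero and $L_{\bC_0}\phi=0$, then $q_\bC(\phi)=q_\bB(U^{-1}\phi)>0$ by Theorem \ref{thm:H}(b) and (c). In view of \eqref{eq:conv}, Theorem \ref{thm:MV} is this statement for $\phi=\sum_ix_i\,\ell_{A^i_1}\cdots\ell_{A^i_k}$.
\end{proof}

\section{Spectral properties and lower regularity}\label{s:spectral}

Theorem \ref{thm:main} is accompanied in \cite{BKW} by a spectral statement and by a version of Theorem \ref{thm:MV} for less regular bodies. We derive both from the arguments above. As before, $1\le k\le\frac n2$.

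\subsection{The spectrum of the Hodge--Riemann form}

Let $\sE^k$ be the dual of the Hilbert space $\sH^{n-k}$. By Proposition \ref{prop:H}, it contains $\sH^k$ and $\cA^k$ as dense subspaces. Its complexification is the second completion used in \cite{BKW}, where it is denoted by $\sE_{n-k}$ and identified with this dual. By transposition, the operators $\ell_f$ and the inverses of the Lefschetz maps extend to the spaces $\sE^j$.

\begin{corollary}
The form $q_\bC$ with domain $\cA^k\cap\ker L_{\bC_0}$ is densely defined and closable in $\ker L_{\bC_0}\subset\sE^k$. The self-adjoint operator associated with its closure has a positive lower bound and a compact inverse. In particular, its spectrum is discrete and consists of eigenvalues of finite multiplicity.
\end{corollary}

\begin{proof}
In the notation of \eqref{eq:flow} at $t=1$, the operator $1-\ell_0M^{-1}N$ is a bounded projection of $\sE^k$ onto $\ker L_{\bC_0}$. It preserves $\cA^k$, so the domain is dense. The form is closable because it is non-negative and $\phi\mapsto\phi\cdot L_\bC\psi$ is $\sE^k$-continuous for each $\psi\in\cA^k$. The remaining claims follow once we know that $\{x\in\sH^k: L_{\bC_0}x=0,\ q_\bC(x)\le1\}$ is relatively compact in $\sE^k$.

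Equation \eqref{eq:flow} can also be solved in $\sE^k$, so $U$ extends to an automorphism of $\sE^k$. We may thus assume $\bC_0=\bB_0$ and, by density, that $x$ lies in a finite sum of spaces $\sP_\lambda$. By the proof of Theorem \ref{thm:H}(c), $x=[\omega]$ with $\omega$ as in Lemma \ref{lem:dirichlet}. For $k=1$ we choose $\omega$ orthogonal to the affine functions. Then \eqref{eq:dirichlet} bounds $\int_S(|\omega|^2+|\nabla\omega|^2)$. This is clear for $k\ge3$, and for $k=1$ it follows by expansion in spherical harmonics. For $k=2$, $\omega$ is a matrix with $\omega u=0$, and differentiating this relation along $S$ gives $|\omega|\le|\nabla\omega|$. Finally, $\|[\omega]\|_{\sE^k}\le\|\omega\|_{L^2}$ by \eqref{eq:potential}, and Rellich's theorem completes the proof.
\end{proof}

\subsection{Bodies of lower regularity}

The authors of \cite{BKW} allow the bodies $A^i_j$ to have support functions of class $C^{1,1}$. They leave open whether the Lefschetz map between the completions is surjective for reference bodies with support functions of class $C^2$. Our proof covers this case.

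\begin{corollary}
Suppose only that the support functions of the bodies $C_l$ are of class $C^2$ on $S$, with Hessians positive definite on $u^\perp$ for all $u\in S$. Then Theorem \ref{thm:H} remains true. So does Theorem \ref{thm:MV}, for all bodies $A^i_j$ whose support functions are of class $C^{1,1}$ on $S$.
\end{corollary}

\begin{proof}
By \eqref{eq:bounded}, the operators $\ell_f$ are defined on the spaces $\sH^j$ for all $f\in C^2(S)$, and the identities involving them persist by continuity. The proofs of Proposition \ref{prop:estimate} and Theorem \ref{thm:H} use nothing more.

Approximate each $A^i_j$ by bodies in $\Kp$, by averaging it over small rotations with a smooth weight and adding a small ball. The Hessians of the support functions remain bounded and converge in $L^2(S)$, so their products converge in $L^2(S)$ too. Hence the valuations $\sum_ix_i\,\ell_{A^i_1}\cdots\ell_{A^i_k}$ formed with the approximating bodies converge to some $x\in\sH^k$. Mixed volumes are continuous. Therefore $q_\bC(x)$, and the pairings of $x$ and $L_{\bC_0}x$ with products of valuations $\ell_K$, are given by the same mixed volumes as in the smooth case. By polarization and the non-degeneracy of the pairing, the hypothesis of Theorem \ref{thm:MV} means that $L_{\bC_0}x=0$, and its equality condition means that $x=0$. Now apply Theorem \ref{thm:H}.
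\end{proof}

\begin{thebibliography}{99}

\bibitem{Alesker:HL} S.~Alesker, \emph{Hard Lefschetz theorem for valuations, complex integral geometry, and unitarily invariant valuations}, J. Differential Geom. \textbf{63} (2003), 63--95.

\bibitem{Alesker:Product} S.~Alesker, \emph{The multiplicative structure on continuous polynomial valuations}, Geom. Funct. Anal. \textbf{14} (2004), 1--26.

\bibitem{Alesker:NA} S.~Alesker, \emph{Mixed hard Lefschetz and mixed Hodge--Riemann relations for the space of non-Archimedean valuations}, arXiv:2612.14799.

\bibitem{ABS} S.~Alesker, A.~Bernig, and F.~E.~Schuster, \emph{Harmonic analysis of translation invariant valuations}, Geom. Funct. Anal. \textbf{21} (2011), 751--773.

\bibitem{Berndtsson} B.~Berndtsson, \emph{Superforms, supercurrents and convex geometry}, arXiv:2501.02896.

\bibitem{BernigBroecker} A.~Bernig and L.~Br\"ocker, \emph{Valuations on manifolds and Rumin cohomology}, J. Differential Geom. \textbf{75} (2007), 433--457.

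\bibitem{BernigFu} A.~Bernig and J.~H.~G.~Fu, \emph{Convolution of convex valuations}, Geom. Dedicata \textbf{123} (2006), 153--169.

\bibitem{BKW} A.~Bernig, J.~Kotrbat\'y, and T.~Wannerer, \emph{Hard Lefschetz theorem and Hodge--Riemann relations for convex valuations}, arXiv:2312.12294.

\bibitem{BtD} T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact Lie groups}, Springer, 1985.

\bibitem{DinhNguyen} T.-C.~Dinh and V.-A.~Nguy\^en, \emph{The mixed Hodge--Riemann bilinear relations for compact K\"ahler manifolds}, Geom. Funct. Anal. \textbf{16} (2006), 838--849.

\bibitem{Huybrechts} D.~Huybrechts, \emph{Complex geometry: an introduction}, Springer, 2005.

\bibitem{Knoerr} J.~Knoerr, \emph{Smooth valuations on convex bodies and finite linear combinations of mixed volumes}, arXiv:2312.08183.

\bibitem{Kotrbaty} J.~Kotrbat\'y, \emph{On Hodge--Riemann relations for translation-invariant valuations}, Adv. Math. \textbf{390} (2021), 107914.

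\bibitem{KW:Mixed} J.~Kotrbat\'y and T.~Wannerer, \emph{On mixed Hodge--Riemann relations for translation-invariant valuations and Aleksandrov--Fenchel inequalities}, Commun. Contemp. Math. \textbf{24} (2022), 2150049.

\bibitem{KW:Harmonic} J.~Kotrbat\'y and T.~Wannerer, \emph{From harmonic analysis of translation-invariant valuations to geometric inequalities for convex bodies}, Geom. Funct. Anal. \textbf{33} (2023), 541--592.

\bibitem{Lagerberg} A.~Lagerberg, \emph{Super currents and tropical geometry}, Math. Z. \textbf{270} (2012), 1011--1050.

\bibitem{McMullen} P.~McMullen, \emph{On simple polytopes}, Invent. Math. \textbf{113} (1993), 419--444.

\bibitem{Moser} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{Schneider} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

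\bibitem{SvH} Y.~Shenfeld and R.~van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5385--5402.

\bibitem{Timorin} V.~A.~Timorin, \emph{Mixed Hodge--Riemann bilinear relations in a linear context}, Funct. Anal. Appl. \textbf{32} (1998), 268--272.

\bibitem{vanHandel} R.~van Handel, \emph{Shephard's inequalities, Hodge--Riemann relations, and a conjecture of Fedotov}, in: Geometric aspects of functional analysis, Lecture Notes in Math. 2327, Springer, 2023.

\bibitem{Warner} F.~W.~Warner, \emph{Foundations of differentiable manifolds and Lie groups}, Springer, 1983.

\end{thebibliography}

\end{document}
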